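\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dH{\dim_{\mathcal{H}}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The Falconer problem for homothetic patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq1$ and $k\geq2$. We prove that a Borel set in $\R^d$ of Hausdorff
dimension $s>d-\frac1k$ contains homothetic copies of a positive measure set of
$(k+1)$-point patterns. For every $s>0$ we show that the set of patterns has
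dimension at least $\min\{ks,\,k\lceil s\rceil-1\}$. Both statements are sharp for
all $d$, $k$ and $s$. When $k\geq3$ we also obtain their pinned versions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Falconer's problem for point configurations}
Falconer \cite{Fal85} asked how large the Hausdorff dimension of $E\subset\R^d$
must be for its distance set to have positive Lebesgue measure. The conjectured
answer $\frac d2$ was recently obtained in \cite{OAI26}. A distance is a pair of
points modulo rigid motions, and the question makes sense for more points and
other groups. Greenleaf, Iosevich, Liu and Palsson \cite{GILP15} studied it for
congruence and similarity classes of $k$-simplices. For similarity classes they
obtained the sufficient condition $\dH(E)>\frac{dk}{k+1}$, $2\leq k\leq d$.

This paper concerns the group of Szemer\'edi's theorem, generated by translations
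and dilations. Write $[v]=v/|v|$. For $x\in E$ let
$$\cS_{k,x}(E)=\{[(x_1-x,\dots,x_k-x)]:\ x,x_1,\dots,x_k\in E\text{ distinct}\}
\subset S^{dk-1},$$
and let $\cS_k(E)=\bigcup_{x\in E}\cS_{k,x}(E)$. Thus $\cS_k(E)$ is the set of
$(k+1)$-point patterns that have a homothetic copy in $E$, and $\cS_{k,x}(E)$ is
its pinned version.

No assumption on the dimension forces a prescribed pattern. Keleti \cite{Kel08}
constructed subsets of $\R$ of dimension $1$ that avoid any given countable
family of three-point patterns. The Falconer problem in this setting is therefore
to find the dimension that forces $\cS_k(E)$ to have positive measure and, below
this threshold, to find how small $\dH(\cS_k(E))$ can be.

\subsection{Known results}
For $k=1$, $\cS_1(E)$ is the set of directions of $E$ and the threshold is $d-1$
(see \cite{IMS12}, and \cite{OSW24} for the dimension of planar direction sets).
For fractal percolation, Shmerkin and Suomala \cite{SS20} showed that all
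$(k+1)$-point patterns appear above dimension $d-\frac{d+1}{k+1}$. For arbitrary
sets, the $L^2$ argument of \cite{GILP15}, adapted to homotheties, gives the
sufficient condition $\dH(E)>d-\frac1{k+1}$. We know of no $k\geq2$ for which the
sharp threshold appears in the literature.

When $d=1$ and $k=2$, the problem asks for the size of the ratio set
\begin{equation}\label{ratio}
\Big\{\frac{z-x}{y-x}:\ x,y,z\in E,\ y\neq x\Big\}.
\end{equation}
For finite $E$, Jones \cite{Jon12} proved that it has $\gtrsim(\#E)^2/\log\#E$
elements. For $\dH(E)=s$, Orponen's radial projection theorem \cite{Orp19} gives
positive measure when $s>\frac23$, and the projection theorem of Ren and Wang
\cite{RW23} gives dimension at least $\min\{\frac{3s}2,1\}$. The expected bound
$\min\{2s,1\}$ was proved by Orponen, Shmerkin and Wang \cite{OSW24} for the
larger, four-variable set $\frac{E-E}{E-E}$. Sharp bounds for some three-variable
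expressions are known under regularity assumptions on $E$ \cite{OS26,CSWZ26}.

\subsection{The sharp threshold and the sharp dimension}
We solve both parts of the problem for arbitrary Borel sets.

\begin{thm}\label{main}
Let $d\geq1$, $k\geq2$, and let $E\subset\R^d$ be a Borel set with $s=\dH(E)>0$.
\begin{enumerate}
\item[(i)] If $s>d-\frac1k$, then $\cH^{dk-1}(\cS_k(E))>0$. If moreover $k\geq3$,
then $\cH^{dk-1}(\cS_{k,x}(E))>0$ for some $x\in E$.
\item[(ii)] For every $s$,
$$\dH(\cS_k(E))\geq\min\{ks,\ k\lceil s\rceil-1\}.$$
If $k\geq3$, the same lower bound holds for $\sup_{x\in E}\dH(\cS_{k,x}(E))$.
\end{enumerate}
\end{thm}

In particular, the set \eqref{ratio} has dimension at least $\min\{2s,1\}$, and it
has positive measure when $s>\frac12$. None of the exponents can be improved.

\begin{thm}\label{sharp}
Let $d\geq1$, $k\geq2$ and $0<s\leq d$. There is a compact set $E\subset\R^d$ with
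$\dH(E)=s$ and $\dH(\cS_k(E))=\min\{ks,\,k\lceil s\rceil-1\}$. When
$s=d-\frac1k$, it can be chosen with $\cH^{dk-1}(\cS_k(E))=0$.
\end{thm}

The passage from ratios to collinear points in a Cartesian product comes from the
discrete theory \cite{ER03,Jon12}. Our substitute for the Szemer\'edi--Trotter
theorem is an incidence estimate of Demeter and O'Regan \cite{DO25}, which builds
on \cite{DW24,RW23,WW25}. At dimension exactly $\frac12$ it applies directly, and
this case is due to Demeter and Wang \cite{DW24}. In other dimensions it requires
the lines through each point to be sparse, and we have no such information.

In Section~\ref{review} we remove this requirement: after a refinement, the slopes
of the heavy lines through each point form a set of small Hausdorff content. In
Section~\ref{moments} we deduce sharp moment bounds for radial projections of
product measures. Below dimension $\frac12$ this uses a self-improving inequality.
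In Section~\ref{proof} we slice $E$ in $k$ directions and separate the slices with
H\"older's inequality. Section~\ref{examples} contains the examples.

\begin{remark}
We do not prove the pinned statements for $k=2$. On the line they would say that
$\frac{E-x}{E-x}$ has dimension close to $\min\{2s,1\}$ for some $x\in E$.
\end{remark}

{\bf Notation.} Scales $\delta,\eta\in(0,1]$ are dyadic, and $\cD_\delta$ is the
family of half-open dyadic intervals of length $\delta$. We write $X\lesssim Y$
for $X\leq CY$, and $X\lessapprox Y$ if $X\leq C_\epsilon\delta^{-\epsilon}Y$ for
every $\epsilon>0$. In Sections \ref{review} and \ref{moments}, constants depend
only on $\alpha$, $c$ and $k$.

A Borel measure $\mu$ on $[0,1)$ is \emph{$\alpha$-Frostman} if
$\mu(I)\leq|I|^\alpha$ for every interval $I$. Such a measure has no atoms and has
mass at most $1$. An \emph{$\alpha$-product} is a product of two
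$\alpha$-Frostman measures.

The energy of a measure is $I_t(\mu)=\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y)$. The image
of $\mu$ under a map $f$ is denoted $f\mu$. For functions on $\R$ we put
$\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$.

\section{The Demeter--O'Regan estimate and heavy lines}\label{review}

Fix $\alpha,c\in(0,1)$ and put
$$\sigma=\min\{2\alpha,\,2-2\alpha\}\in(0,1],\qquad C_0=\lceil1/c\rceil+1.$$
A \emph{square} is a dyadic square
$p=[x_p,x_p+\delta)\times[y_p,y_p+\delta)\subset[0,1)^2$. A \emph{line} is a pair
$\ell=(a_\ell,b_\ell)\in(\delta\Z)^2$ with $|a_\ell|\leq C_0$, and $a_\ell$ is its
slope. We call $p$ and $\ell$ \emph{incident}, and write $p\sim\ell$, if
$$|y_p-a_\ell x_p-b_\ell|\leq(C_0+3)\delta.$$
We only consider lines incident to some square. There are $O(\delta^{-2})$ of
them, and each square is incident to $O(1)$ lines of any given slope.

A set of lines incident to $p$ is \emph{$K$-sparse} if at most
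$K(|J|/\delta)^\sigma$ of them have slope in $J$, for every dyadic interval $J$
with $\delta\leq|J|\leq1$.

\begin{thm}[{\cite[Theorem 1.3]{DO25}}]\label{DO}
Let $K,K_1,K_2\geq1$. Let $A_1,A_2\subset\delta\Z\cap[0,1)$ satisfy
$\#(A_i\cap I)\leq K_i(|I|/\delta)^\alpha$ for all intervals $I$ with
$|I|\geq\delta$. Let $\cP$ be a set of squares with $(x_p,y_p)\in A_1\times A_2$,
and let $L$ be a set of lines. For $p\in\cP$, let $L'(p)\subset L$ be a $K$-sparse
set of lines incident to $p$. Then
$$\sum_{p\in\cP}\#L'(p)\lessapprox
K^{1/3}(K_1K_2)^{2/3}(\delta^{-2\alpha}\#\cP)^{1/3}(\#L)^{2/3}.$$
\end{thm}

This is the case $s=d=\alpha$ of the cited theorem, in dual form. The square $p$
corresponds to the tube around $\{(a,b):b=y_p-ax_p\}$. These tubes form a
quasi-product set with directions indexed by $A_1$, and $L'(p)$ is the shading.
Our normalization differs from that of \cite{DO25} by a fixed rescaling and a
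splitting into $O(1)$ subfamilies.

We first pass from sets to measures.

\begin{lem}\label{weighted}
Let $m$ be an $\alpha$-product, $\cP$ a set of squares, $L$ a set of lines, and
$K\geq1$. For $p\in\cP$, let $L'(p)\subset L$ be a $K$-sparse set of lines
incident to $p$. Then, with $m(\cP)=\sum_{p\in\cP}m(p)$,
$$\sum_{p\in\cP}m(p)\,\#L'(p)\lessapprox
\big(K\delta^{2\alpha}m(\cP)\big)^{1/3}(\#L)^{2/3}.$$
\end{lem}

\begin{proof}
Write $m=\mu_1\times\mu_2$. The squares $I_1\times I_2$ with
$\min_i\mu_i(I_i)\leq\delta^{10}$ have total mass at most $2\delta^9$. Since
$\#L\lesssim\delta^{-2}$, they contribute
$\lesssim\delta^5m(\cP)^{1/3}(\#L)^{2/3}$, which is acceptable.

Split the other squares into $\lessapprox1$ classes on which
$u_i\leq\mu_i(I_i)<2u_i$ for $i=1,2$. Fix a non-empty class, so that
$u_i\leq\delta^\alpha$. By the Frostman condition, the left endpoints of the
intervals $I_i\in\cD_\delta$ with $\mu_i(I_i)\geq u_i$ satisfy the hypothesis of
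Theorem~\ref{DO} with $K_i\lesssim\delta^\alpha/u_i$. The class has at most
$m(\cP)/(u_1u_2)$ squares. So its contribution is
$$\lessapprox u_1u_2\,K^{1/3}\Big(\frac{\delta^{2\alpha}}{u_1u_2}\Big)^{2/3}
\Big(\frac{\delta^{-2\alpha}m(\cP)}{u_1u_2}\Big)^{1/3}(\#L)^{2/3},$$
which is the required bound.
\end{proof}

The \emph{weight} of a line with respect to $m$ is
$w(\ell)=\sum_{p\sim\ell}m(p)$. The next proposition has no sparseness hypothesis,
and it is the only consequence of Theorem~\ref{DO} that we use.

\begin{prop}\label{content}
Let $m$ be an $\alpha$-product and let $L$ be a set of lines of weight at least
$u>0$. For each square $p$ there are a set $L'(p)\subset L$ of lines incident to
$p$, and a family $\cJ(p)$ of disjoint dyadic intervals with lengths in
$[\delta,1]$ covering their slopes, such that
\begin{equation}\label{many}
u\,\#L\lessapprox\sum_pm(p)\,\#L'(p)
\end{equation}
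and, for every $p$,
\begin{equation}\label{small}
\sum_{J\in\cJ(p)}|J|^\sigma\lessapprox\delta^{\sigma+2\alpha}u^{-2}.
\end{equation}
\end{prop}

\begin{proof}
Assume $L\neq\emptyset$. Let $L(p)$ be the set of all lines of $L$ incident to
$p$, and put
$$I=\sum_pm(p)\,\#L(p)=\sum_{\ell\in L}w(\ell)\geq u\,\#L.$$
Let $n_p(J)$ be the number of lines of $L(p)$ with slope in $J$. For
$\ell\in L(p)$ define
$$K(p,\ell)=\max\big\{n_p(J)\,(\delta/|J|)^\sigma:\ J\ni a_\ell\text{ dyadic},\
\delta\leq|J|\leq1\big\}.$$
Then $1\leq K(p,\ell)\leq\#L(p)\lesssim\delta^{-1}$. For dyadic $n,K\geq1$, let
$\cP=\{p:n\leq\#L(p)<2n\}$ and
$$L'(p)=\{\ell\in L(p):K\leq K(p,\ell)<2K\},\qquad p\in\cP.$$
For $p\notin\cP$ let $L'(p)$ and $\cJ(p)$ be empty. By pigeonholing, we can choose
$n$ and $K$ so that $I\lessapprox\sum_pm(p)\#L'(p)$. This gives \eqref{many}.

Each $L'(p)$ is $2K$-sparse. Also $m(\cP)\leq I/n$ and $\#L\leq I/u$. Hence
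Lemma~\ref{weighted} gives
$$I^3\lessapprox K\delta^{2\alpha}\cdot\frac In\cdot\frac{I^2}{u^2},
\qquad\text{that is,}\qquad\frac nK\lessapprox\delta^{2\alpha}u^{-2}.$$
For $p\in\cP$, let $\cJ(p)$ consist of the maximal intervals among the dyadic $J$
with $\delta\leq|J|\leq1$ and $n_p(J)\geq K(|J|/\delta)^\sigma$. They are disjoint
and cover the slopes of $L'(p)$. Finally,
$$\sum_{J\in\cJ(p)}|J|^\sigma\leq\frac{\delta^\sigma}K\sum_{J\in\cJ(p)}n_p(J)
\leq\frac{2n\delta^\sigma}K,$$
and \eqref{small} follows.
\end{proof}

\section{Moments of radial projections}\label{moments}

Let $U,V\subset[0,1)$ be intervals at distance at least $c$. Let $m_0$ and $m_1$ be
measures carried by $U\times[0,1)$ and $V\times[0,1)$, respectively. For points
$P=(x_P,y_P)$ and $Q=(x_Q,y_Q)$ with $x_P\neq x_Q$, let
$$\pi_P(Q)=\frac{y_Q-y_P}{x_Q-x_P}.$$
For $q\geq1$ define
$$M_q(\delta)=\int\sum_{J\in\cD_\delta}\big(\pi_Pm_1(J)\big)^q\,dm_0(P).$$

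\begin{prop}\label{moment}
Let $m_1$ be an $\alpha$-product, and assume one of the following.
\begin{itemize}
\item[(A)] $k=2$, and $m_0$ is an $\alpha$-product.
\item[(B)] $k\geq3$, and $m_0$ is the image of an $\alpha$-Frostman measure under
$x\mapsto(x,x)$.
\end{itemize}
If $\alpha\leq1-\frac1k$, then $M_k(\delta)\lessapprox\delta^{k\alpha}$. If
$\alpha>1-\frac1k$, then $M_k(\delta)\lesssim\delta^{k-1}$.
\end{prop}

The rest of this section proves the proposition. Put $q_0=\frac1{1-\alpha}$. Then
$\alpha q_0=q_0-1$, and $\alpha>1-\frac1k$ if and only if $k<q_0$.

\subsection{Reduction to heavy lines}
Let $w_0$ and $w_1$ be the weights with respect to $m_0$ and $m_1$. Take
$P\in U\times[0,1)$ in a square $p$, and take $J=[a,a+\delta)\in\cD_\delta$ with
$\pi_Pm_1(J)>0$. Then $|a|\leq C_0$. Let $\ell=(a,b)$ be the line with
$0\leq y_p-ax_p-b<\delta$. It is incident to $p$, and to every square containing a
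point $Q$ with $\pi_P(Q)\in J$. Hence
\begin{equation}\label{sup}
\pi_Pm_1(J)\leq w_1(\ell)\lesssim\delta^\alpha.
\end{equation}
The last inequality holds because, in each column, the squares incident to $\ell$
cover an interval of length $O(\delta)$. Different $J$ give different lines, so
\begin{equation}\label{lines}
M_q(\delta)\leq\sum_\ell w_0(\ell)\,w_1(\ell)^q.
\end{equation}
The lines with $\min\{w_0,w_1\}\leq\delta^{q+1}$ contribute $O(\delta^{q-1})$. The
others fall into $\lessapprox1$ classes of the form
$$L=\{\ell:\ u_0\leq w_0(\ell)<2u_0,\ \ u_1\leq w_1(\ell)<2u_1\}.$$
Therefore
\begin{equation}\label{classes}
M_q(\delta)\lessapprox\delta^{q-1}+\max_L\,u_0u_1^q\,\#L.
\end{equation}

Fix a class $L$ and apply Proposition~\ref{content} to $m_1$, $L$ and $u_1$. Write
$\cJ(Q)=\cJ(p)$ for $Q\in p$. Let $Q\in p\cap(V\times[0,1))$ and $\ell\in L'(p)$.
If $P\in U\times[0,1)$ lies in a square incident to $\ell$, then
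$|\pi_Q(P)-a_\ell|\leq C\delta$ with $C=C(c)$, because $|x_P-x_Q|\geq c$. Thus
$$u_0\leq\pi_Qm_0([a_\ell-C\delta,\,a_\ell+C\delta]).$$
As $\ell$ ranges over $L'(p)$, these intervals have bounded overlap. Let $J^*$
denote the $C\delta$-neighbourhood of $J$. Summing over $\ell$ and using
\eqref{many}, we obtain
\begin{equation}\label{key}
u_0u_1\,\#L\lessapprox\int\sum_{J\in\cJ(Q)}\pi_Qm_0(J^*)\,dm_1(Q),
\qquad\sum_{J\in\cJ(Q)}|J|^\sigma\lessapprox\frac{\delta^{\sigma+2\alpha}}{u_1^2}.
\end{equation}
Note that $J^*$ is covered by $O(1)$ dyadic intervals of length $|J|$.

\subsection{Case (A)}
Suppose first that $\alpha\leq\frac12$, so $\sigma=2\alpha$. Let $M_2'$ be defined
like $M_2$ with $m_0$ and $m_1$ exchanged, and consider the finite quantity
$$Z(\delta)=1+\max_{\delta\leq\eta\leq1}\eta^{-2\alpha}
\big(M_2(\eta)+M_2'(\eta)\big).$$
By \eqref{key} and Cauchy--Schwarz,
\begin{align*}
u_0u_1\,\#L&\lessapprox\Big(\int\sum_{J\in\cJ(Q)}|J|^{2\alpha}\,dm_1(Q)\Big)^{1/2}
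\Big(\int\sum_{J\in\cJ(Q)}\frac{\pi_Qm_0(J^*)^2}{|J|^{2\alpha}}\,dm_1(Q)\Big)^{1/2}\\
&\lessapprox\frac{\delta^{2\alpha}}{u_1}
\Big(\sum_{\delta\leq\eta\leq1}\eta^{-2\alpha}M_2'(\eta)\Big)^{1/2}
\lessapprox\frac{\delta^{2\alpha}}{u_1}\,Z(\delta)^{1/2}.
\end{align*}
Now \eqref{classes} gives
$\delta^{-2\alpha}M_2(\delta)\lessapprox Z(\delta)^{1/2}$. The hypotheses are
symmetric in $m_0$ and $m_1$, so the same holds for $M_2'$. Apply both inequalities
at every scale $\eta\in[\delta,1]$ and use $Z(\eta)\leq Z(\delta)$. This gives
$$Z(\delta)\lessapprox Z(\delta)^{1/2}.$$
Hence $Z(\delta)\lessapprox1$ and $M_2(\delta)\lessapprox\delta^{2\alpha}$, as
required.

Suppose next that $\alpha>\frac12$, so $\sigma+2\alpha=2$ and $2/\sigma=q_0$. Let
$w$ be $w_0$ or $w_1$, and apply Proposition~\ref{content} to
$L=\{\ell:u\leq w(\ell)<2u\}$. Since $\sigma\leq1$,
$$\delta\,\#L'(p)\lesssim\sum_{J\in\cJ(p)}|J|
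\leq\Big(\sum_{J\in\cJ(p)}|J|^\sigma\Big)^{1/\sigma}\lessapprox(\delta/u)^{q_0}.$$
By \eqref{many}, $u^{q_0+1}\#L\lessapprox\delta^{q_0-1}$. We sum over dyadic
$u\in[\delta,1]$, and note that the lines with $w\leq\delta$ contribute
$O(\delta^{q_0-1})$. This gives $\sum_\ell w(\ell)^{q_0+1}\lessapprox\delta^{q_0-1}$.
Since $w_0w_1^{q_0}\leq w_0^{q_0+1}+w_1^{q_0+1}$, it follows from \eqref{lines} that
\begin{equation}\label{critical}
M_{q_0}(\delta)\lessapprox\delta^{q_0-1}.
\end{equation}

\subsection{Case (B)}
Let $Q\in V\times[0,1)$ and put $\theta(Q)=|y_Q-x_Q|$. For $x\in U$ we have
$$\pi_Q(x,x)=1+\frac{y_Q-x_Q}{x_Q-x},$$
and so $|\pi_Q(x,x)-\pi_Q(x',x')|\geq\theta(Q)|x-x'|$ for $x,x'\in U$. As $m_0$ has
mass at most $1$, for $|J|\geq\delta$ this implies
$$\pi_Qm_0(J^*)\lesssim\Big(\frac{|J|}{\theta(Q)+\delta}\Big)^\alpha.$$
Since $m_1\{\theta\leq r\}\lesssim r^\alpha$, we have
$\int(\theta+\delta)^{-\alpha}\,dm_1\lessapprox1$. Thus \eqref{key} gives
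\begin{equation}\label{diag}
u_0u_1\,\#L\lessapprox\max_p\sum_{J\in\cJ(p)}|J|^\alpha.
\end{equation}

If $\alpha\leq\frac23$, then $\alpha\leq\sigma$, and
$$\sum_{J\in\cJ(p)}|J|^\alpha\leq\delta^{\alpha-\sigma}\sum_{J\in\cJ(p)}|J|^\sigma
\lessapprox\delta^{3\alpha}u_1^{-2}.$$
By \eqref{diag} and \eqref{classes}, $M_3(\delta)\lessapprox\delta^{3\alpha}$. Then
\eqref{sup} gives $M_k(\delta)\lessapprox\delta^{k\alpha}$ for all $k\geq3$.

If $\alpha>\frac23$, then $\alpha>\sigma=2-2\alpha$ and $2\alpha/\sigma=q_0-1$, so
$$\sum_{J\in\cJ(p)}|J|^\alpha\leq\Big(\sum_{J\in\cJ(p)}|J|^\sigma\Big)^{\alpha/\sigma}
\lessapprox(\delta/u_1)^{q_0-1}.$$
By \eqref{diag} and \eqref{classes}, the bound \eqref{critical} holds in this case
too. For $k\geq q_0$ we combine it with \eqref{sup} and get
$$M_k(\delta)\lessapprox\delta^{q_0-1+(k-q_0)\alpha}=\delta^{k\alpha}.$$

\subsection{Removing the $\delta^{-\epsilon}$ loss}
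It remains to treat $k<q_0$. Here $\alpha>\frac12$ in case (A) and
$\alpha>\frac23$ in case (B), so \eqref{critical} holds. We follow the standard
approach of interpolating it with a Fourier estimate that has a power gain.

Fix an even $\psi\in C_0^\infty(\R)$ with $\psi\geq0$, $\int\psi=1$ and $\psi>0$ on
$[-1,1]$. Let $\phi=\psi*\psi$ and, for $|a|\leq C_0$,
$$g_\delta(P,a)=\int\phi_\delta\big((y_P-ax_P)-(y_Q-ax_Q)\big)\,dm_1(Q).$$
Norms of $g_\delta$ are taken with respect to $dm_0(P)\,da$. The argument of
$\phi_\delta$ equals $(x_Q-x_P)(a-\pi_P(Q))$, and $c\leq|x_Q-x_P|\leq1$. Therefore
$$\pi_Pm_1([a-\delta,a+\delta])\lesssim\delta\,g_\delta(P,a)
\lesssim\pi_Pm_1([a-C\delta,a+C\delta]).$$
It follows that $\|g_\delta\|_q^q$ is comparable to $\delta^{1-q}M_q(\delta)$ for
$1\leq q\leq q_0$. So we know that $\|g_\delta\|_{q_0}\lessapprox1$, and we must
prove $\|g_\delta\|_k\lesssim1$.

Let $\nu_i^a$ be the image of $m_i$ under $(x,y)\mapsto y-ax$. From
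$\phi_\delta-\phi_{2\delta}=(\psi_\delta-\psi_{2\delta})*(\psi_\delta+\psi_{2\delta})$
and Cauchy--Schwarz, we get $\|g_\delta-g_{2\delta}\|_1^2\leq XY$, where
$$X=\int_{-C_0}^{C_0}\|\nu_1^a*(\psi_\delta-\psi_{2\delta})\|_2^2\,da,\qquad
Y=\int_{-C_0}^{C_0}\|\nu_0^a*(\psi_\delta+\psi_{2\delta})\|_2^2\,da.$$

Let $0<\gamma<2\alpha-1$. We have
$|\widehat\psi(\delta\xi)-\widehat\psi(2\delta\xi)|^2\lesssim|\delta\xi|^\gamma$ and
$\widehat{\nu_1^a}(\xi)=\widehat{m_1}(-a\xi,\xi)$. By Plancherel and the
substitution $\zeta=(-a\xi,\xi)$,
$$X\lesssim\delta^\gamma\int_{\R^2}|\widehat{m_1}(\zeta)|^2|\zeta|^{\gamma-1}\,d\zeta
\lesssim\delta^\gamma I_{1+\gamma}(m_1)\lesssim\delta^\gamma.$$
The last step uses $m_1(B(Q,r))\lesssim r^{2\alpha}$.

For fixed $P,P'$, the set of $|a|\leq C_0$ with
$|y_P-y_{P'}-a(x_P-x_{P'})|\lesssim\delta$ has measure
$\lesssim\delta/(|P-P'|+\delta)$. Hence
$$Y\lesssim\iint\frac{dm_0(P)\,dm_0(P')}{|P-P'|+\delta}\lesssim
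\begin{cases}1&\text{in case (A)},\\ \delta^{\alpha-1}&\text{in case (B)}.\end{cases}$$
In case (B) we can choose $\gamma>1-\alpha$, because $\alpha>\frac23$. So in both
cases $\|g_\delta-g_{2\delta}\|_1\lesssim\delta^\tau$ for some $\tau>0$.

Since $1<k<q_0$, H\"older's inequality now gives
$\|g_\delta-g_{2\delta}\|_k\lesssim\delta^{\tau'}$ for some $\tau'>0$. Summing over
dyadic scales and using $\|g_1\|_k\lesssim1$, we obtain $\|g_\delta\|_k\lesssim1$.
This completes the proof of Proposition~\ref{moment}.\qed

\section{Proof of Theorem \ref{main}}\label{proof}

We measure the size of a set by the following standard criterion.

\begin{lem}\label{criterion}
Let $\mu$ be a finite measure, and let $(\nu_x)$ be a measurable family of measures
of mass at most $1$ on $\R^n$. Suppose that for all dyadic $\delta$,
$$\int(\nu_x\times\nu_x)\{(u,u'):|u-u'|\leq\delta\}\,d\mu(x)\lesssim\delta^\tau.$$
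Assume $0<\beta<\tau$, or $\beta=\tau=n$. Then for $\mu$-a.e.\ $x$, every Borel set
of positive $\nu_x$ measure has positive $\cH^\beta$ measure.
\end{lem}

\begin{proof}
If $\beta<\tau$, summing over scales gives $\int I_\beta(\nu_x)\,d\mu(x)<\infty$,
and a measure of finite $\beta$-energy vanishes on $\cH^\beta$-null sets. If
$\beta=\tau=n$, Fatou's lemma shows that for $\mu$-a.e.\ $x$ the functions
$\delta^{-n}\nu_x(B(\cdot,\delta/2))$ are bounded in $L^2$ along a sequence
$\delta\to0$. Hence $\nu_x$ has an $L^2$ density.
\end{proof}

Let $\Omega=(S^{d-1})^k$, with the product surface measure. For $x\in E$ and
$\omega\in\Omega$, put
$$R_{x,\omega}=\Big\{\Big(\frac{r_1}{r_k},\dots,\frac{r_{k-1}}{r_k}\Big):\
r_1,\dots,r_k>0\text{ distinct},\ x+r_i\omega_i\in E\text{ for all }i\Big\},$$
and $R_\omega=\bigcup_{x\in E}R_{x,\omega}$. We first fix the $k$ directions of a
pattern and vary only the ratios of the lengths.

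\begin{prop}\label{fibres}
Let $0<\alpha<1$. Let $\mu$ be a probability measure on a compact set
$E\subset\R^d$ with $I_{d-1+\alpha}(\mu)<\infty$. Put $\beta=k-1$ if
$\alpha>1-\frac1k$, and otherwise take any $\beta\in(0,k\alpha)$. Then for almost
every $\omega\in\Omega$:
\begin{itemize}
\item if $k=2$, then $\cH^\beta(R_\omega)>0$;
\item if $k\geq3$, then $\cH^\beta(R_{x,\omega})>0$ for a set of $x$ of positive
$\mu$ measure.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $E\subset B(0,\frac14)$. For a unit vector $e$, give each $x\in E$
the coordinates $(z,t)$, where $z$ is the projection of $x$ to $e^\perp$ and
$t=x\cdot e+\frac12\in[0,1)$. Disintegrate $\mu=\int\mu_z\,d\lambda(z)$, where
$\lambda$ is the projection of $\mu$ and $\mu_z$ is a probability measure on the
line over $z$. For almost every $e$ we have $I_\alpha(\mu_z)<\infty$ for
$\lambda$-a.e.\ $z$. This is the slicing theorem for measures
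\cite[Theorems 9.7 and 10.7]{Mat95} when $d\geq2$, and it is trivial when $d=1$.

Fix $\omega$ such that every $\omega_i$ has this property, and let $\lambda_i$ be
the projection of $\mu$ to $\omega_i^\perp$. From now on, constants may depend on
$\mu$ and $\omega$. For $e=\omega_i$, let $F_i$ be the set of $x=(z,t)\in E$ with
$$\int|t-t'|^{-\alpha}\,d\mu_z(t')\leq\Lambda.$$
Choose $\Lambda$ so large that $\mu(F_i)>1-\frac1k$ for all $i$. Then
$F=\bigcap_iF_i$ has positive measure. Let $\mu_{i,z}$ be the restriction of
$\Lambda^{-1}\mu_z$ to $F_i$, viewed as a measure in $t$. It is $\alpha$-Frostman,
and
\begin{equation}\label{disint}
\mu|_{F_i}=\Lambda\int\mu_{i,z}\,d\lambda_i(z).
\end{equation}

Let $c>0$ be small. If $x\in F_i$ has coordinates $(z,t)$ for $\omega_i$, let
$\kappa_{i,x}$ be the image of $\mu_{i,z}|_{[t+2c,1)}$ under $t'\mapsto t'-t$. This
is a measure on $[2c,1]$ without atoms, and $x+r\omega_i\in E$ for
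$\kappa_{i,x}$-a.e.\ $r$. For $x\in F$, let $\nu_x$ be the image of
$\kappa_{1,x}\times\dots\times\kappa_{k,x}$ under
$$(r_1,\dots,r_k)\mapsto(r_1/r_k,\dots,r_{k-1}/r_k).$$
Then $\nu_x$ is carried by $R_{x,\omega}$. Since $\mu_{i,z}$ has no atoms,
$\mu_{i,z}((t,1))>0$ for $\mu_{i,z}$-a.e.\ $t$. So we can fix $c$ such that
$\nu_x\neq0$ on a subset of $F$ of positive $\mu$ measure.

For $x,x'\in F_i$, let $\rho^i_{x,x'}$ be the image of
$\kappa_{i,x}\times\kappa_{i,x'}$ under $(r,r')\mapsto r'/r$.

\begin{claim*}
For $x,x'\in F$,
$$(\nu_x\times\nu_{x'})\{|u-u'|\leq\delta\}\lesssim
\sum_{i=1}^k\sum_{J\in\cD_\delta}\rho^i_{x,x'}(J)^k.$$
\end{claim*}

\begin{proof}[Proof of Claim]
Suppose $|r_i/r_k-r_i'/r_k'|\leq\delta$ for all $i<k$. Multiplying by $r_k'/r_i$
gives $|r_k'/r_k-r_i'/r_i|\leq\delta/c$. So all $k$ ratios $r_i'/r_i$ lie in the
$(\delta/c)$-neighbourhood $\widetilde J$ of a single $J\in\cD_\delta$. The left
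side of the claim is therefore at most $\sum_J\prod_i\rho^i_{x,x'}(\widetilde J)$.
Apply H\"older's inequality, and cover each $\widetilde J$ by $O(1)$ intervals of
$\cD_\delta$.
\end{proof}

Partition $[0,1)$ into $O(1)$ intervals $U$ of length at most $c$, and put
$V=[\sup U+c,1)$. If $t\in U$, then $[t+2c,1)\subset V$. Let $x=(z,t)$ and
$x'=(z',t')$ in the coordinates for $\omega_i$, with $t\in U$. Then
\begin{equation}\label{radial}
\rho^i_{x,x'}\leq\pi_{(t,t')}m_1,\qquad\text{where }\
m_1=(\mu_{i,z}|_V)\times\mu_{i,z'}.
\end{equation}

Suppose $k=2$. The measure $\nu=\int_F\nu_x\,d\mu(x)$ is non-zero and is carried by
$R_\omega$. Integrate the claim in $x$ and $x'$. In the $i$-th term, enlarge $F$ to
$F_i$ and use \eqref{disint} and \eqref{radial}. This gives
$$(\nu\times\nu)\{|u-u'|\leq\delta\}\lesssim
\sum_{i,U}\iint M_2(\delta)\,d\lambda_i(z)\,d\lambda_i(z'),$$
where $M_2$ is formed with $m_1$ as in \eqref{radial} and
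$m_0=(\mu_{i,z}|_U)\times\mu_{i,z'}$. This is case (A) of Proposition~\ref{moment}.

Suppose $k\geq3$. Take $x'=x$ in the claim and integrate in $x$. In the same way,
$$\int_F(\nu_x\times\nu_x)\{|u-u'|\leq\delta\}\,d\mu(x)\lesssim
\sum_{i,U}\int M_k(\delta)\,d\lambda_i(z),$$
where now $z'=z$ and $m_0$ is the image of $\mu_{i,z}|_U$ under $t\mapsto(t,t)$.
This is case (B).

The bounds of Proposition~\ref{moment} are uniform in $z$ and $z'$. So in both
cases the right side is $\lesssim\delta^{k-1}$ if $\alpha>1-\frac1k$, and
$\lessapprox\delta^{k\alpha}$ otherwise. Lemma~\ref{criterion}, applied to the
single measure $\nu$ or to the family $(\nu_x)$, finishes the proof.
\end{proof}

We now let the directions vary. Keep the hypotheses of Proposition~\ref{fibres}.
The map
$$\Phi(\omega,u)=[(u_1\omega_1,\dots,u_{k-1}\omega_{k-1},\omega_k)]$$
is a diffeomorphism from $\Omega\times(0,\infty)^{k-1}$ onto an open subset of
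$S^{dk-1}$. It sends $\{(\omega,u):u\in R_{x,\omega}\}$ into $\cS_{k,x}(E)$.

The set $\{(x,\omega,u):x\in E,\ u\in R_{x,\omega}\}$ is $\sigma$-compact, and the
Hausdorff content of the sections of a compact set is upper semicontinuous. Hence
$\{(x,\omega):\cH^\beta(R_{x,\omega})>0\}$ is a Borel set. If $k\geq3$, Fubini's
theorem therefore gives an $x\in E$ such that $\cH^\beta(R_{x,\omega})>0$ for a
positive measure set of $\omega$.

Recall Eilenberg's inequality \cite[Theorem 7.7]{Mat95}: if $f$ is a Lipschitz map
from $A$ to $\R^N$, then
$$\int^*\cH^\beta(A\cap f^{-1}\{y\})\,dy\lesssim\cH^{N+\beta}(A).$$
Apply it in local coordinates to $(\omega,u)\mapsto\omega$, with $N=k(d-1)$. For
$d=1$ this step is trivial. We obtain
\begin{equation}\label{conclusion}
\begin{aligned}
&\cH^{k(d-1)+\beta}(\cS_2(E))>0&&\text{if }k=2,\\
&\cH^{k(d-1)+\beta}(\cS_{k,x}(E))>0\ \text{ for some }x\in E&&\text{if }k\geq3.
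\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose $\alpha\in(1-\frac1k,1)$ with $d-1+\alpha<s$. By Frostman's lemma, some
compact subset of $E$ carries a probability measure of finite
$(d-1+\alpha)$-energy. Now apply \eqref{conclusion} with $\beta=k-1$.

(ii) Let $n=\lceil s\rceil$ and $0<\alpha<s-n+1$. Take a compact set $E'\subset E$
of dimension greater than $n-1+\alpha$. By the Marstrand--Mattila projection
theorem \cite[Chapter 9]{Mat95}, there is a linear map $\Pi:\R^d\to\R^n$ with
$\dH(\Pi E')>n-1+\alpha$. Let $\Pi$ act on $(\R^d)^k$ coordinatewise. For
$x\in E'$, the set $\cS_{k,\Pi x}(\Pi E')$ is contained in the image of
$\{v\in\cS_{k,x}(E):\Pi v\neq0\}$ under the locally Lipschitz map
$v\mapsto[\Pi v]$.

Apply \eqref{conclusion} to $\Pi E'\subset\R^n$. It shows that $\dH(\cS_k(E))$, and
also $\sup_x\dH(\cS_{k,x}(E))$ when $k\geq3$, is at least
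$$k(n-1)+\min\{k\alpha,\,k-1\}.$$
As $\alpha$ increases to $s-n+1$, this tends to $\min\{ks,\,kn-1\}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{examples}

We use Falconer's lattice construction \cite{Fal85}. Let $n=\lceil s\rceil$ and
$\alpha=s-n+1$. Our sets lie in $\R^n\times\{0\}$, so their patterns lie in a sphere
of dimension $kn-1$. If $\alpha=1$, the cube $[0,1]^n\times\{0\}$ is the required
example.

Suppose $\alpha<1$. Take integers $q_j$ with $q_1$ large and $q_{j+1}\geq q_j^{\,j/\alpha+1}$.
Put $\delta_j=j^{-1}q_j^{-1/\alpha}$ and
$$A=\{t\in[0,1]:\ \operatorname{dist}(t,q_j^{-1}\Z)\leq\delta_j\text{ for all }j\}.$$
Each interval of generation $j-1$ contains $\gtrsim\delta_{j-1}q_j$ intervals of
generation $j$, separated by gaps $\gtrsim q_j^{-1}$. The mass distribution
principle, in the form of \cite[Example 4.6]{Fal03}, gives $\dH(A)\geq\alpha$. The
natural covers give $\dH(A)\leq\alpha$. Hence $E=[0,1]^{n-1}\times A\times\{0\}$ is
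compact and has dimension $s$.

The set $A-A$ lies in the $2\delta_j$-neighbourhood of $q_j^{-1}\Z$. So $(E-E)^k$ is
covered by
$$\lesssim q_j^k\,\delta_j^{-k(n-1)}=j^{-k\alpha}\,\delta_j^{-ks}$$
balls of radius $\delta_j$. Letting $j\to\infty$ gives $\cH^{ks}((E-E)^k)=0$. Since
$v\mapsto[v]$ is locally Lipschitz away from the origin, $\cH^{ks}(\cS_k(E))=0$.

Thus $\dH(\cS_k(E))\leq\min\{ks,\,kn-1\}$, and equality holds by
Theorem~\ref{main}. If $s=d-\frac1k$, then $ks=dk-1$, so $\cS_k(E)$ is a null
subset of $S^{dk-1}$.\qed

\end{document}
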